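# Lifetime of coherence and entanglement of many qubits under global environmental interaction

Claude

*Autonomous unpublished manuscript*

## Abstract

A common thermal bath is known to slow the decay of two-qubit coherence and entanglement, and to freeze them in a limiting case. We bound this slowdown for any number of qubits, any initial state, any positive temperature and any excitation-conserving Hamiltonian. The main result is an operator inequality which bounds the global dissipator below by that of independent qubits, even when the damping matrix is singular. It gives a relaxation rate that depends on the thermal photon number, the most strongly correlated pair and the collective damping strength, with no further dependence on the number of qubits. For chains and planar arrays of bounded density and separation in free space, the Liouvillian gap therefore stays open at every positive temperature, and all pairwise entanglement dies in logarithmic time. For a subwavelength cubic lattice of $n$ atoms, the gap of the dissipator is of exact order $n^{-2/3}$. Matching upper bounds show that the dependence on temperature, on the closest pair and on the optical depth is in each case of optimal order.

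## I. Introduction

Qubits coupled to one environment do not decohere independently. Their decay channels interfere, so that some states become superradiant and others subradiant [1,2]. When the couplings are identical, decoherence-free states appear [3]. It is thus natural to ask for how long a global environment can protect coherence and entanglement.

Bhattacharya, Banerjee and Pati [4] studied this question for two qubits in X states, with a bath at zero or at very high temperature. They found that the decay slows as the normalized cross-damping $a$ increases, and that freezing occurs at $a=1$. They also bounded the generated Fisher information by the coherence. Recent work on two atoms relates the Liouvillian gap to the asymmetry of the couplings [5].

For $n$ qubits, $a$ becomes a matrix. At zero temperature a subwavelength chain has decay rates of order $n^{-3}$ [6], and the Liouvillian gap closes [7]. Rigorous many-body bounds are known for the *fastest* emission rate, which is governed by the optical depth [8], and for oscillating modes under strong driving [9]. At positive temperature there are results for independent baths [10,11] and for permutation-invariant noise [12]. General entropy estimates [13] require the gap as an input. The direct comparison with independent baths loses a factor $\lambda_{\min}(a)$, which vanishes in precisely the large subradiant arrays of interest. We know of no earlier size-independent lower bound for such arrays in a thermal field.

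Here we obtain one. Let $\gamma$ be the single-atom decay rate, $N>0$ the thermal photon number, and $a^{\circ k}$ the entrywise $k$th power of $a$. Define

$$
\delta=1-\max_{i\ne j}a_{ij}^2,\qquad \Lambda=\|a\|,\qquad
\mu=\max\Big\{\|a^{\circ3}\|,\ \max_i\sum_j a_{ij}^4\Big\}.
\tag{1.1}
$$

Then $1\le\mu\le\Lambda$, and $\Lambda$ measures the optical depth [8]. We prove that the gap $\Delta$ of the dissipator obeys

$$
\frac{\gamma N\,\delta}{228\,\Lambda^2\mu^2}\;\le\;\Delta\;\le\;\frac43\,\gamma(2N+1)\,\delta .
\tag{1.2}
$$

The lower bound holds also for the full Liouvillian, and it comes with exponential decay of the relative entropy. At fixed temperature and bounded optical depth, the whole ensemble can therefore be slowed only as much as its most strongly correlated pair, up to a constant.

The idea of recovering undamped directions through commutators is due to Hörmander [14], and has been applied to quantum semigroups [15]. Our task is to carry it out at finite temperature, for non-local jump operators, without losing powers of $n$.

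Section II sets up the master equation, and Section III proves the main inequality. Section IV applies it to coherence, entanglement and Fisher information, and constructs slow modes. Section V treats atoms in free space. Section VI concludes.

## II. Dynamics of $n$ qubits in a global thermal environment

We take the master equation of Refs. [2,4] for $n\ge2$ identical atoms,

$$
\dot\rho=-i[H,\rho]+\gamma\sum_{i,j}a_{ij}\Big[(N+1)\big(\sigma_i^-\rho\sigma_j^+-\tfrac12\{\sigma_j^+\sigma_i^-,\rho\}\big)
+N\big(\sigma_i^+\rho\sigma_j^--\tfrac12\{\sigma_j^-\sigma_i^+,\rho\}\big)\Big].
\tag{2.1}
$$

Here $N=(e^{\hbar\omega/k_BT}-1)^{-1}$, and $a$ is real and positive semidefinite with $a_{ii}=1$. The Hamiltonian may be any operator, possibly time dependent, that commutes with $\sum_i\sigma_i^+\sigma_i^-$. This includes the dipole-dipole interaction.

We write

$$
p=\frac N{2N+1},\qquad q=1-p,\qquad m=q-p=\frac1{2N+1},\qquad s=2\sqrt{pq},
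$$

so that $m^2+s^2=1$. The product state $\tau=\tau_1^{\otimes n}$, with $\tau_1=p|e\rangle\langle e|+q|g\rangle\langle g|$, is stationary.

We factorize $a=\sum_ku_ku_k^T$ with real vectors $u_k$. The jump operators are $J_k=\sum_iu_k(i)\sigma_i^-$. The vectors $v_i=(u_k(i))_k$ have unit length and satisfy $v_i\cdot v_j=a_{ij}$.

We use the standard symmetric form of a generator with detailed balance [16]. On matrices $\psi$, with the Hilbert–Schmidt inner product, define

$$
A_i\psi=\sqrt q\,\sigma_i^-\psi-\sqrt p\,\psi\sigma_i^-,\qquad
B_i\psi=\sqrt q\,\psi\sigma_i^+-\sqrt p\,\sigma_i^+\psi,\qquad
Z_i\psi=[\sigma_i^+\sigma_i^-,\psi].
$$

Since $\tau^{-1/4}J_k\tau^{1/4}=(p/q)^{1/4}J_k$, the substitution $\rho=\tau^{1/4}\psi\tau^{1/4}$ turns Eq. (2.1) into

$$
\dot\psi=-i[H,\psi]-\frac{\gamma}{2m}K_a\psi,\qquad
K_a=\sum_{i,j}a_{ij}\big(A_i^\dagger A_j+B_i^\dagger B_j\big).
\tag{2.2}
$$

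The operator $K_a$ is positive, increases with $a$ in the matrix order, and annihilates $\tau^{1/2}$.

We define $\Delta$ as $\gamma/2m$ times the lowest eigenvalue of $K_a$ on the orthogonal complement of $\tau^{1/2}$. The Hamiltonian term is anti-Hermitian and also annihilates $\tau^{1/2}$. Hence

$$
\|\psi_t-\tau^{1/2}\|\le e^{-\Delta t}\|\psi_0-\tau^{1/2}\|
$$

for every allowed $H$. So $\Delta$ is a lower bound on the Liouvillian gap, and it equals that gap for $H=0$.

On one site, an orthonormal basis is

$$
o=\tau_1^{1/2},\qquad x=\sigma^+,\qquad y=\sigma^-,\qquad \chi=\sqrt q\,|e\rangle\langle e|-\sqrt p\,|g\rangle\langle g|.
$$

The only non-zero actions are

$$
Ax=By=m\,o-s\chi,\qquad A\chi=y,\qquad B\chi=x,\qquad Zx=x,\qquad Zy=-y.
\tag{2.3}
$$

Thus $A$ and $B$ are partial isometries, $Z$ is Hermitian with norm one, and

$$
[A,Z]=A,\qquad [A,B]=sZ,\qquad \|[A,A^\dagger]\|\le1 .
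\tag{2.4}
$$

Operators on different sites commute. For independent baths, $a=I$, Eq. (2.3) gives

$$
K_I\ \succeq\ \mathcal N:=\sum_i\big(1-|o\rangle\langle o|_i\big).
\tag{2.5}
$$

The operator $\mathcal N$ is at least $1$ on the complement of $\tau^{1/2}$.

## III. Comparison of global and local dissipation

In this section we prove the main result. **For every $n$, every $N>0$ and every damping matrix $a$,**

$$
\boxed{\;K_a\succeq\kappa\,K_I,\qquad \kappa=\frac{s^2\,\delta}{228\,\Lambda^2\mu^2}\;}
\tag{3.1}
$$

Because $s^2/2m=2Nq\ge N$, Eqs. (3.1) and (2.5) give the lower bound in Eq. (1.2).

We may assume $\delta>0$. Both sides of Eq. (3.1) commute with $\psi\mapsto\psi^\dagger$, so it suffices to test them on a Hermitian $\psi$, which we now fix.

For a real vector $f$, write $A(f)=\sum_if(i)A_i$, and similarly $B(f)$ and $Z(f)$. Products of vectors are taken entrywise, and $M_i$ denotes the $i$th row of a matrix $M$. Set

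$$
\mathcal A(M)=\sum_{i,j}M_{ij}\langle A_i\psi,A_j\psi\rangle,\qquad
\mathcal Z(M)=\sum_{i,j}M_{ij}\langle Z_i\psi,Z_j\psi\rangle .
$$

Both increase with $M$. Since $B_i\psi=(A_i\psi)^\dagger$, we have $\langle\psi,K_M\psi\rangle=2\mathcal A(M)$.

With $W=a^{\circ2}$ and $b=a^{\circ3}$, the four quantities to be compared are

$$
E=\mathcal A(a),\qquad F=\mathcal Z(W),\qquad G=\mathcal A(b),\qquad P=\mathcal A(I).
$$

We must show that $E\ge\kappa P$.

From $a^2\preceq\Lambda a$ and the Schur product theorem,

$$
\|W\|\le\max_i\sum_ja_{ij}^2\le\Lambda,\qquad a\circ a^2\preceq\Lambda W,\qquad W\circ a^2\preceq\Lambda b .
\tag{3.2}
$$

We also need a normal ordering inequality. For real vectors $f_i$ and matrices $\xi_i$, commuting $A$ past $A^\dagger$ and using Eq. (2.4) gives

$$
\Big\|\sum_iA(f_i)^\dagger\xi_i\Big\|^2\le\sum_{i,j}\langle A(f_j)\xi_i,A(f_i)\xi_j\rangle+\sum_r\Big\|\sum_if_i(r)\xi_i\Big\|^2 .
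\tag{3.3}
$$

Finally, put $\phi_i=A(a_i)\psi$ and $\mathcal T=\sum_i\langle\phi_i,Z(W_i)A_i\psi\rangle$. We have

$$
\sum_i\|\phi_i\|^2=\mathcal A(a^2)\le\Lambda E,\qquad \sum_i\|Z(W_i)\psi\|^2=\mathcal Z(W^2)\le\Lambda F .
$$

Moreover $Z(W_i)A_i=A_iZ(W_i)-A_i$ and $\sum_i\langle\phi_i,A_i\psi\rangle=E$. The Cauchy–Schwarz inequality therefore gives

$$
|\mathcal T+E|\le\Lambda\sqrt{EF}.
\tag{3.4}
$$

### A. The cubed damping matrix

Factorize $W=\sum_lw_lw_l^T$. Then $G=\sum_{k,l}\|A(u_kw_l)\psi\|^2$. In each squared norm, replace the second factor using $A(u_kw_l)=[A(u_k),Z(w_l)]$. This gives

$$
G=\sum_l\langle X_l,Z(w_l)\psi\rangle-\overline{\mathcal T},\qquad
X_l=\sum_iw_l(i)A(a_i)^\dagger A_i\psi .
$$

All the $A_i$ commute, so Eq. (3.3) yields

$$
\sum_l\|X_l\|^2\le\sum_{i,j}W_{ij}\langle A_i\phi_j,A_j\phi_i\rangle+\mathcal A(W\circ a^2)\le\Lambda^2E+\Lambda G .
$$

In the last step we used $W_{ij}\ge0$, the bound $|\langle A_i\phi_j,A_j\phi_i\rangle|\le\|\phi_i\|\|\phi_j\|$, and Eq. (3.2).

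Together with Eq. (3.4), this gives $G\le\sqrt{\Lambda FG}+2\Lambda\sqrt{EF}+E$. Since $\sqrt{\Lambda FG}\le(\Lambda F+G)/2$,

$$
G\le\Lambda F+4\Lambda\sqrt{EF}+2E .
\tag{3.5}
$$

### B. Dephasing produced by emission and absorption

Temperature enters through the commutator $[A(u_k),B(u_l)]=sZ(u_ku_l)$. We insert it in $F=\sum_{k,l}\|Z(u_ku_l)\psi\|^2$. As $\psi$ is Hermitian, the two terms of the commutator give complex conjugate sums. Hence

$$
sF=2\,\mathrm{Re}\sum_l\langle Y_l,B(u_l)\psi\rangle,\qquad
Y_l=\sum_iu_l(i)A(a_i)^\dagger Z_i\psi ,
$$

and so $s^2F^2\le4E\sum_l\|Y_l\|^2$.

Now apply Eq. (3.3) and the identity $A(a_j)Z_i\psi=Z_i\phi_j+a_{ij}A_i\psi$:

$$
\sum_l\|Y_l\|^2\le\sum_{i,j}a_{ij}\langle Z_i\phi_j,Z_j\phi_i\rangle+2\,\mathrm{Re}\,\mathcal T+G+\mathcal Z(a\circ a^2).
$$

The $Z_i$ are commuting Hermitian operators, so $\langle Z_i\phi_j,Z_j\phi_i\rangle=\langle Z_j\phi_j,Z_i\phi_i\rangle$. The first sum is thus at most $\Lambda\sum_i\|\phi_i\|^2\le\Lambda^2E$. Equations (3.2), (3.4) and (3.5) bound the other terms, and we arrive at

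$$
s^2F^2\le4E\big(\Lambda^2E+6\Lambda\sqrt{EF}+2\Lambda F\big).
$$

If $E=0$, then $F=0$. Otherwise write $F=\theta^2\Lambda E/s^2$ with $\theta\ge0$. Using $s\le1\le\Lambda$, we get $\theta^4\le4+24\theta+8\theta^2$, which forces $\theta<4$. With Eq. (3.5),

$$
F\le\frac{16\Lambda}{s^2}E,\qquad G\le\frac{34\Lambda^2}{s^2}E .
\tag{3.6}
$$

### C. Resolving individual qubits

It remains to bound the off-diagonal part $G-P$. We write it as a commutator with the dephasing operators $Z_{ik}=Z(u_ka_i)$. These satisfy

$$
\sum_{i,k}\|Z_{ik}\psi\|^2=\mathcal Z(a\circ a^2)\le\Lambda F,
$$

and, for $j\ne i$,

$$
[Z_{ik},A_i^\dagger A_j]=(v_i-a_{ij}v_j)(k)\,A_i^\dagger A_j .
$$

The vector $v_i-a_{ij}v_j$ has squared length $1-a_{ij}^2\ge\delta$. Define

$$
t_{ij}=b_{ij}\,\frac{v_i-a_{ij}v_j}{1-a_{ij}^2},\qquad V_{ik}=\sum_{j\ne i}t_{ij}(k)A_j .
$$

Then $G-P=\sum_{i,k}\langle\psi,[Z_{ik},A_i^\dagger V_{ik}]\psi\rangle$, that is,

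$$
G-P=\sum_{i,k}\Big(\langle Z_{ik}\psi,A_i^\dagger V_{ik}\psi\rangle-\langle V_{ik}^\dagger A_i\psi,Z_{ik}\psi\rangle\Big).
\tag{3.7}
$$

Decompose $t_{ij}=b_{ij}v_i+t'_{ij}$, where

$$
t'_{ij}=a_{ij}^4\,\frac{a_{ij}v_i-v_j}{1-a_{ij}^2}.
$$

This vector is orthogonal to $v_i$ and has length at most $a_{ij}^4/\sqrt\delta$. We have $\|b-I\|\le\mu$, and the symmetric matrix $(a_{ij}^4)$ has row sums at most $\mu$. Hence

$$
\sum_{i,k}\|V_{ik}\psi\|^2\le\mu^2P+\frac{\mu^2}{\delta}P\le\frac{2\mu^2}{\delta}P .
$$

Also $\sum_{j\ne i}|t_{ij}|^2\le\mu/\delta$. The one-term case of Eq. (3.3) then gives

$$
\sum_{i,k}\|V_{ik}^\dagger A_i\psi\|^2\le\sum_{i,k}\|A_iV_{ik}\psi\|^2+\frac\mu\delta P\le\frac{3\mu^2}{\delta}P .
$$

Since $(\sqrt2+\sqrt3)^2<10$, Eq. (3.7) implies

$$
P\le G+\sqrt{10\mu^2\Lambda FP/\delta}\le G+\frac P2+\frac{5\mu^2\Lambda}{\delta}F .
$$

Inserting Eq. (3.6), we obtain $P\le(68+160\mu^2/\delta)\Lambda^2E/s^2\le E/\kappa$. This proves Eq. (3.1). ∎

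## IV. Decay and freezing of coherence and entanglement

### A. Decay from an arbitrary initial state

Let $D(t)=\mathrm{Tr}\,\rho_t(\ln\rho_t-\ln\tau)$. We use one external result, the tensorized logarithmic Sobolev inequality for qubits of Beigi, Datta and Rouzé [11]. In our notation it states that every $n$-qubit state satisfies

$$
\langle\sqrt\rho,\mathcal N\sqrt\rho\rangle\ge\frac{q-p}{\ln(q/p)}\,\mathrm{Tr}\,\rho(\ln\rho-\ln\tau).
\tag{4.1}
$$

Suppose that $\rho_0$ has full rank; the general case follows by continuity. Write $\rho_t=\sum_l\varrho_l|l\rangle\langle l|$. The Hamiltonian commutes with $\tau$ and does not contribute to $\dot D$. Equation (2.1) gives

$$
-\dot D=\frac\gamma m\sum_{k,l,l'}|\langle l|J_k|l'\rangle|^2\,(q\varrho_{l'}-p\varrho_l)\ln\frac{q\varrho_{l'}}{p\varrho_l}.
$$

We apply $(X-Y)\ln(X/Y)\ge4(\sqrt X-\sqrt Y)^2$, which is the usual Stroock–Varopoulos step [11]:

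$$
-\dot D\ge\frac{4\gamma}m\sum_k\|A(u_k)\sqrt{\rho_t}\|^2=\frac{2\gamma}m\langle\sqrt{\rho_t},K_a\sqrt{\rho_t}\rangle .
$$

Equations (3.1), (2.5) and (4.1) now give, for every initial state and every allowed $H$,

$$
D(t)\le e^{-\alpha t}D(0)\le n\ln(1/p)\,e^{-\alpha t},\qquad
\alpha=2\gamma\kappa\,\frac{k_BT}{\hbar\omega}.
\tag{4.2}
$$

The state $\tau$ is both diagonal and fully separable. Hence $D(t)$ bounds the relative entropy of coherence and the multipartite relative entropy of entanglement.

The measures used in Ref. [4] are controlled as well. For any set $S$ of atoms, Pinsker's inequality gives

$$
\|\rho_S-\tau_S\|_2^2\le\tfrac12\|\rho_S-\tau_S\|_1^2\le D .
$$

The $l_1$ coherence of the set therefore obeys $C_{l_1}(\rho_S)\le2^{|S|}\sqrt{D(t)}$.

For a diagonal initial state with eigenvalues $\lambda_l$, the generated Fisher information of Ref. [4] obeys

$$
F_Q=\frac12\sum_{l\ne l'}\frac{(\lambda_l-\lambda_{l'})^2}{\lambda_l+\lambda_{l'}}|\langle l|\rho_t|l'\rangle|^2\le\frac{D(t)}2 ,
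$$

where $|l\rangle$ now runs over the computational basis. The quantumness is at most $4F_Q$ [4], and so is at most $2D(t)$.

Finally, $\tau_1\otimes\tau_1\succeq p^2$, and partial transposition preserves the Hilbert–Schmidt norm. Every pair therefore has a positive partial transpose, and is separable [17], once $D\le p^4$. All pairwise concurrences vanish for

$$
t\ge\frac1\alpha\ln\frac{n\ln(1/p)}{p^4}.
\tag{4.3}
$$

### B. Slowdown by a correlated pair

Fix a pair $i,j$. Conjugating by $\sigma_j^z$ if necessary, we may take $a_{ij}\ge0$. Let $\Pi$ project on the singlet $|as\rangle=(|eg\rangle-|ge\rangle)/\sqrt2$ of this pair, and let $\psi=\Pi\tau^{1/2}$. Then $A(u_k)\psi=\sqrt q\,[J_k,\Pi]\tau^{1/2}$, where

$$
[J_k,\Pi]=\frac{u_k(i)-u_k(j)}{\sqrt2}\big(|gg\rangle\langle as|+|as\rangle\langle ee|\big).
$$

It follows that

$$
\langle\psi,K_a\psi\rangle=2pq(1-|a_{ij}|),\qquad \|\psi\|^2=\langle\tau^{1/2},\psi\rangle=pq .
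$$

The part of $\psi$ orthogonal to $\tau^{1/2}$ has squared norm $pq(1-pq)\ge3pq/4$. Hence

$$
\Delta\le\tfrac43\gamma(2N+1)(1-|a_{ij}|),
\tag{4.4}
$$

which completes Eq. (1.2). For $N\gg1$ and $a\to1$, the right side agrees to leading order with the exact two-qubit exponent $\gamma N(3-\sqrt{1+8a^2})$ of Ref. [4].

This slow mode carries entanglement. Take $H=0$ and $\rho_0=\Pi\tau/pq$, which is a singlet among thermal atoms. By Jensen's inequality,

$$
\mathrm{Tr}\,\Pi\rho_t=\frac{\langle\psi,e^{-\gamma tK_a/2m}\psi\rangle}{pq}\ge e^{-(2N+1)\gamma(1-|a_{ij}|)t}.
\tag{4.5}
$$

The concurrence is at least $2\,\mathrm{Tr}\,\Pi\rho_t-1$ [18]. The pair thus stays entangled until time $\ln2/[(2N+1)\gamma(1-|a_{ij}|)]$, whatever the positions of the other atoms.

For $H=0$ and $N>0$, freezing is consequently possible if and only if some $|a_{ij}|=1$. This qualitative statement could also be reached from the commutant criterion for stationary states [19]. Equations (1.2), (4.3) and (4.5) make it quantitative.

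### C. Slowdown by a dark mode

Let $x_i$ denote the basis element with $x$ at site $i$ and $o$ elsewhere, and similarly $y_i$ and $\chi_i$. For a real unit vector $f$, take $\psi=\sum_if(i)x_i$. Equation (2.3) gives $\langle\psi,K_a\psi\rangle=m^2f^Taf+s^2$. Therefore

$$
\Delta\le2\gamma N+\tfrac12\gamma\,\lambda_{\min}(a).
\tag{4.6}
$$

When $a$ has a dark mode, the linear dependence on $N$ in Eq. (1.2) cannot be improved.

## V. Atomic arrays in free space

We measure lengths in units of $1/k_0$, where $k_0$ is the resonant wave number. For a common real dipole direction $\hat{\mathbf e}$, the cross-damping is $a_{ij}=a(\mathbf r_i-\mathbf r_j)$, with [2]

$$
a(\mathbf r)=\int\Theta(\hat{\mathbf k})\,e^{i\hat{\mathbf k}\cdot\mathbf r}\,d\mathsf S(\hat{\mathbf k}),\qquad
\Theta=\tfrac32\big[1-(\hat{\mathbf e}\cdot\hat{\mathbf k})^2\big].
\tag{5.1}
$$

Here $\mathsf S$ is the uniform probability measure on the unit sphere. This is the function $a(k_0r_{ij})$ of Ref. [4], and it satisfies $|a(\mathbf r)|\le C/(1+r)$.

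Let $d$ be the smallest interatomic distance. Suppose that every unit ball contains at most $\nu$ atoms. No lattice order is assumed unless stated.

### A. Chains and planar arrays

Let the atoms lie in a slab $0\le z\le\ell$. In this subsection $c$ and $C$ are positive constants depending only on $\nu$, $\ell$ and $\hat{\mathbf e}$.

Grazing photons can make $\Lambda$ grow with $n$, but we may discard them. Choose a smooth even function $0\le\zeta\le1$ which vanishes on $[-\frac14,\frac14]$ and equals one outside $(-\frac12,\frac12)$. In Eq. (5.1), replace $\Theta$ by

$$
\tilde\Theta=\frac{\Theta\,\zeta(\hat k_z)}{\Theta_0},\qquad \Theta_0=\int\Theta\,\zeta(\hat k_z)\,d\mathsf S>0 .
$$

The resulting matrix $\tilde a$ is real and positive semidefinite with unit diagonal, and $a\succeq\Theta_0\tilde a$.

On each hemisphere use $(\hat k_x,\hat k_y)$ as coordinates. The amplitude of the integral is then smooth and compactly supported inside the unit disc, with derivatives bounded uniformly for $|z|\le\ell$. Integration by parts gives

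$$
|\tilde a(\mathbf r)|\le C(1+|\mathbf r_\parallel|)^{-3}\qquad(|z|\le\ell).
\tag{5.2}
$$

The absolute row sums of $\tilde a$ are thus bounded, and $\tilde\mu\le\tilde\Lambda\le C$.

Next, we have

$$
1-\tilde a(\mathbf r)^2=\iint\tilde\Theta(\hat{\mathbf k})\tilde\Theta(\hat{\mathbf k}')\big[1-\cos\big((\hat{\mathbf k}-\hat{\mathbf k}')\cdot\mathbf r\big)\big]\,d\mathsf S\,d\mathsf S' .
$$

The weight is positive on an open subset of the sphere. This expression is therefore positive for $\mathbf r\ne0$ and has a positive definite Hessian at the origin. By Eq. (5.2) it tends to one at infinity within the slab. Hence $\tilde\delta\ge c\min(d,1)^2$.

Applying Eq. (3.1) to $\tilde a$ gives $K_a\succeq c\,s^2\min(d,1)^2K_I$. Conversely, $1-a(\mathbf r)\le r^2/2$, and Eq. (4.4) applies. We conclude that

$$
c\,\gamma N\min(d,1)^2\le\Delta\le\tfrac43\gamma(2N+1)\min(d,1)^2
\tag{5.3}
$$

for every $n$. Equations (4.2) and (4.3) hold with $\kappa=c\,s^2\min(d,1)^2$. At fixed $T$ and $d$, thermalization therefore takes a time $O(\ln n)$, with the dipole-dipole interaction included.

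For an equally spaced chain with $d<\pi$, that is, below half a wavelength, take $f(j)=(-1)^j/\sqrt n$. A geometric sum in Eq. (5.1) gives $\lambda_{\min}(a)\le1/[n\cos^2(d/2)]$. With Eq. (4.6),

$$
c_d\,\gamma N\le\Delta\le2\gamma N+\frac{\gamma}{2n\cos^2(d/2)} .
\tag{5.4}
$$

The gap of a long chain is thus of order $\gamma N$ at every temperature. It closes only at $T=0$.

### B. Three-dimensional ensembles

Now let the atoms lie in a ball of radius $R\ge1$. We bound the three parameters of Eq. (1.1) in turn.

*Bound on $\Lambda$.* Every unit vector has a component larger than $1/2$ in modulus, so

$$
\Theta\le\tfrac32\big[\zeta(\hat k_x)+\zeta(\hat k_y)+\zeta(\hat k_z)\big].
$$

For each of these three weights, cut the ball into at most $2R+1$ unit slabs normal to the corresponding axis. The argument for Eq. (5.2) bounds each diagonal block of the associated matrix by a constant. The norm of a positive matrix is at most the sum of the norms of its diagonal blocks. Hence $\Lambda\le CR$.

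*Bound on $\mu$.* The $1/r$ decay gives $\sum_ja_{ij}^4\le C$. The function $a(\mathbf r)^3$ is the Fourier transform of a positive measure bounded by $(3/2)^3\,\mathsf S*\mathsf S*\mathsf S$.

The density of $\mathsf S*\mathsf S$ is at most $1/(8\pi|\mathbf k|)$. By Newton's shell theorem, the triple convolution has density at most $1/8\pi$, and it is supported in $|\mathbf k|\le3$. It is therefore dominated by a Gaussian, and

$$
a^{\circ3}\preceq C\big(e^{-|\mathbf r_i-\mathbf r_j|^2/2}\big)_{ij}.
$$

The latter matrix has bounded row sums, so $\mu\le C$.

*Bound on $\delta$.* As in Section V A, $\delta\ge c\min(d,1)^2$.

Equation (1.2) now gives

$$
\Delta\ge c\,\gamma N\min(d,1)^2/R^2 .
\tag{5.5}
$$

### C. Optimality of the inverse-square law

We now construct a slow mode in which the surrounding atoms screen a central atom, labelled $0$.

Suppose that $\{0\},S_1,S_2,S_3$ are disjoint sets of atoms. Suppose also that there are real vectors $g$ supported on $S_1$, $g'$ supported on $S_2$, and $h_j$ supported on $S_3$ for $j\in S_1\cup S_2$, such that for some $\epsilon\le1$

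$$
|g|^2,\ |g'|^2,\ |h_j|^2\le\epsilon,
\tag{5.6}
$$

$$
\Big|v_0-\sum_jg(j)v_j\Big|,\quad\Big|v_0-\sum_jg'(j)v_j\Big|,\quad\Big|v_j-\sum_lh_j(l)v_l\Big|\ \le\ \epsilon .
\tag{5.7}
$$

We write product basis elements as monomials in $x_i,y_i,\chi_i$ on distinct sites, with $o$ represented by $1$. These monomials are orthonormal. Define

$$
\xi=\frac1m\sum_jg(j)x_j,\quad \eta=\frac1m\sum_jg'(j)y_j,\quad
\xi_j=\frac1m\sum_lh_j(l)x_l,\quad \eta_j=\frac1m\sum_lh_j(l)y_l .
$$

The trial vector is $\psi=\chi_0-\xi y_0-\eta x_0+\psi_2$, where

$$
\psi_2=\xi\eta\,(m-s\chi_0)-\frac sm\Big(y_0\sum_jg(j)\chi_j\xi_j+x_0\sum_jg'(j)\chi_j\eta_j\Big).
$$

No monomial repeats a site. We have $\psi\perp\tau^{1/2}$, $\|\psi\|\ge1$ and $\|\psi_2\|^2\le3\epsilon^2/m^4$.

By Eq. (2.3), $A_i=m\,\partial_{x_i}+A_i'$, with $A'_i=y_i\partial_{\chi_i}-s\chi_i\partial_{x_i}$. Collecting terms,

$$
\begin{aligned}
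A(u)\psi={}&\big(u(0)-g\cdot u\big)\big(y_0-\eta(m-s\chi_0)\big)
+\frac sm\,y_0\sum_jg(j)\big(u(j)-h_j\cdot u\big)\chi_j\\
&-s\,u(0)\sum_jg'(j)\chi_j\eta_j+A'(u)\psi_2 .
\end{aligned}
$$

Put $u=u_k$, and estimate each term in the norm $(\sum_k\|\cdot\|^2)^{1/2}$. By Eqs. (5.6) and (5.7), the first three terms are at most $\sqrt2\,\epsilon/m$, $\epsilon/m$ and $\epsilon/m$.

For the last term, note that $A'_i$ has norm at most one. It preserves the set of sites in a monomial, and it annihilates monomials not containing site $i$. Each monomial of $\psi_2$ contains at most three sites, and $|a_{ij}|\le1$. The last term is therefore at most $3\|\psi_2\|$.

Adding these bounds gives $\sum_k\|A(u_k)\psi\|^2\le81\epsilon^2/m^4$. The same holds for $B$, on exchanging $(x,g)$ with $(y,g')$. Hence

$$
\Delta\le81\,\gamma(2N+1)^5\epsilon^2 .
\tag{5.8}
$$

Now place atoms at $d\,\mathbf l$, with $\mathbf l\in\{-L,\dots,L\}^3$ and fixed $d<\pi$. Let $\varphi$ be a smooth function of integral one with compact support in $(0,1)$, and set

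$$
g_\varphi(\mathbf l)=\frac{d}{2\pi L}\,\varphi\Big(\frac{|\mathbf l|}L\Big)\frac{\sin(d|\mathbf l|)}{|\mathbf l|}.
$$

Then $\sum_{\mathbf l}g_\varphi(\mathbf l)^2=O(1/L)$. As a function on $\mathbb R^3$, $g_\varphi$ has the Fourier transform

$$
\hat g_\varphi(\mathbf k)=\frac dk\int\varphi(t)\big[\cos((k-d)Lt)-\cos((k+d)Lt)\big]dt,\qquad k=|\mathbf k| .
$$

At $k=d$ this equals $1+O(L^{-4})$. At $\mathbf k=d\hat{\mathbf k}+2\pi\mathbf l'$, with $\mathbf l'$ a non-zero integer vector, we have $k-d\ge2(\pi-d)|\mathbf l'|$. There the transform is $O((L|\mathbf l'|)^{-4})$. Poisson summation thus gives

$$
\sum_{\mathbf l}g_\varphi(\mathbf l)\,e^{id\hat{\mathbf k}\cdot\mathbf l}=1+O(L^{-4}),
$$

uniformly in $\hat{\mathbf k}$. By Eq. (5.1), the translate of $g_\varphi$ centred on any atom $j$ reproduces $v_j$ with error $O(L^{-4})$, provided that its support lies in the cube.

Centre $g$ and $g'$ at the origin, with $\varphi$ supported in $(0.05,0.1)$ and in $(0.1,0.2)$ respectively. Centre $h_j$ at atom $j$, with $\varphi$ supported in $(0.5,0.7)$. All $h_j$ are then supported in $0.3L<|\mathbf l|<0.9L$. The three sets are disjoint, and Eqs. (5.6) and (5.7) hold for large $L$ with $\epsilon=C/L$.

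Combining Eqs. (5.5) and (5.8),

$$
c_d\,\frac{\gamma N}{L^2}\le\Delta\le C_d\,\frac{\gamma(2N+1)^5}{L^2}.
\tag{5.9}
$$

At every fixed positive temperature, $\Delta$ is therefore of exact order $n^{-2/3}$. In this family $\Lambda\le CL$, while $\mu$ and $1/\delta$ are bounded. The power $\Lambda^{-2}$ in Eq. (3.1) consequently cannot be improved.

The $L^{-2}$ scaling is the one familiar from diffusive radiation trapping [20]. Here it is derived for the full many-body dissipator, without a diffusion or low-excitation approximation.

## VI. Conclusion

We have extended the two-qubit slowdown and freezing of Ref. [4] to any number of qubits, all initial states and all positive temperatures. The global dissipator dominates the local one with the explicit constant of Eq. (3.1), irrespective of how many dark modes the damping matrix has. Coherence, entanglement and the generated Fisher information decay accordingly.

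In chains and planar arrays, thermal photons remove the growth of subradiant lifetimes with system size. In subwavelength cubic lattices, the longest lifetime of the dissipator grows as the square of the linear size.

The lower bounds on decay rates hold for every excitation-conserving Hamiltonian. The upper bounds concern the dissipator, so they establish optimality among Hamiltonian-independent estimates; a particular dipole-dipole interaction may give faster relaxation. Optimality has been shown separately in $N$, $\delta$ and $\Lambda$, and is not claimed for the power of $\mu$ or the numerical constant. All results refer to the Markovian equation (2.1), and a bath with memory is not treated.
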